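# The genus two DAHA as a skein algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooke and Samuelson identified the $t=q$ specialisation of the genus two spherical double affine Hecke algebra with the Kauffman bracket skein algebra of the genus two surface. We remove the restriction $t=q$. We define a two-parameter skein algebra of the quotient of the surface by its hyperelliptic involution, and prove that its natural map to the genus two DAHA is an isomorphism exactly when $t\neq -1,-q,-q^2$. For every $t$, the DAHA is obtained from this skein algebra by imposing one relation, and its polynomial representation is the skein module of the quotient of the handlebody. We work over any commutative ring in which $q-1$ is invertible.

## 1. Introduction

A crossing $X$ in a link diagram has two smoothings $X^l$ and $X^r$, in which a traveller on the upper strand turns left or right onto the lower one. The Kauffman bracket skein module $\mathrm{KB}(M)$ of an oriented 3-manifold is the span of framed links modulo
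$$X=sX^l+s^{-1}X^r,\qquad \text{unknot}=-s^2-s^{-2}.$$
A thickened surface gives an algebra $\mathrm{KB}(\Sigma)$, and $\mathrm{KB}(\partial M)$ acts on $\mathrm{KB}(M)$.

Arthamonov and Shakirov [AS19] defined a genus two spherical double affine Hecke algebra (DAHA). It has two parameters $q,t$ and is generated by six difference operators, named after six curves on the genus two surface $\Sigma_2$. Cooke and Samuelson [CS21, Theorem 3] proved that over $\mathbb Q(s)$ its specialisation at $t=q=s^4$ is the image of $\mathrm{KB}(\Sigma_2)$ in the endomorphisms of $\mathrm{KB}(\mathcal H_2)$, where $\mathcal H_2$ is the handlebody. By a theorem of Lê [Le21], this image is $\mathrm{KB}(\Sigma_2)$ itself. Our goal is to extend this theorem to all $t$.

We pass to the quotient by the hyperelliptic involution. The surface becomes a sphere $\mathbb S$ with six cone points, and the handlebody becomes a ball $\mathbb B$ with three singular arcs. We allow strands to end on the singular locus. A pair $E$ of consecutive ends can be joined into a strand $E^l$ or $E^r$ passing to the left or right of the singular line. Writing $\overline X$ for the switched crossing, we impose the following local relations (see Section 2.1 for conventions):
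$$X-\overline X=(s^2-s^{-2})(X^l-X^r),\tag{1}$$
$$E=sE^l+s^{-1}E^r,\tag{2}$$
$$\text{right-handed full twist}=s^2t,\tag{3}$$
$$\text{unknot}=\lambda_0:=1+\frac{s^2t-s^{-2}t^{-1}}{s^2-s^{-2}},\qquad \text{meridian}=\lambda_1:=-\frac{t-t^{-1}}{s^2-s^{-2}}.\tag{4}$$

Throughout, $k$ is a commutative ring with units $s,t$, we put $q=s^4$, and we assume that $q-1$ is invertible. The letter $R$ denotes a commutative $k$-algebra with a chosen square root $r$ of $t$. We write $\mathcal S_k$ for the skein algebra of $\mathbb S$ defined by (1)–(4), and $\mathcal A_R$ for the genus two DAHA over $R$.

### 1.1 The polynomial representation

The six curves of Arthamonov and Shakirov cover the sides $b_1,a_{12},b_2,a_{23},b_3,a_{13}$ of a hexagon in $\mathbb S$. We first compute how these sides act (see Theorem 3.3 and Proposition 3.4).

**Theorem 1.** *For every $R$, the skein module of $\mathbb B$ is free of rank one over $R[b_1,b_2,b_3]$, and the six sides act on it by the negatives of the six Arthamonov–Shakirov operators. For generic parameters, the genus two Macdonald polynomials are multiples of theta graphs coloured by Birman–Murakami–Wenzl symmetrisers.*

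### 1.2 The genus two double affine Hecke algebra

Theorem 1 yields a homomorphism $\Phi$ from the skein algebra to the DAHA. The difference operators involve $t^{1/2}$, whereas (1)–(4) involve only $t$. It turns out that the skein algebra contains its own square root of $t$, and this leads to our main result (see Theorem 5.4).

**Theorem 2.** *Let $R=k[r]/(r^2-t)$. Then $\Phi:\mathcal S_k\to\mathcal A_R$ is an isomorphism if and only if $(t+1)(t+q)(t+q^2)$ is invertible in $k$. In particular, the skein algebra of $\mathbb S$ over $\mathbb Q(q^{1/4},t)$ is isomorphic to the genus two DAHA over $\mathbb Q(q^{1/4},t^{1/2})$.*

If $t$ is already a square in $k$ and $2$ is invertible, then $R=k\times k$, and the target is the product of the DAHAs for the two square roots.

The next theorem has no exceptional values of $t$ (see Theorem 4.6). Let $X$ be the diagram formed by the diagonals of a square in $\mathbb S$ whose corners are cone points. Let $\gamma$ be the arc outside the square joining the other two cone points.

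**Theorem 3.** *For every $R$, the map $\Phi$ identifies $\mathcal A_R$ with the quotient of $\mathcal S_R$ by the single relation*
$$X=s^2X^l+s^{-2}X^r+c\,\gamma,\qquad c:=s^{-2}r+s^2r^{-1}.$$
*This algebra is free as a left $R[b_1,b_2,b_3]$-module, and its formation commutes with every change of coefficients.*

Lifting skeins to the double cover recovers the Cooke–Samuelson isomorphism, now also at roots of unity and in positive characteristic (see Corollary 4.7).

**Corollary.** *If $r=s^2$, then $\mathcal A_R\cong\mathrm{KB}(\Sigma_2;R)$.*

### 1.3 Earlier work

Arthamonov [Art23] gave a presentation of the generic algebra with 15 generators and 106 relations, and proved that it is a flat deformation. Sarafannikov [Sar26] used this to obtain, by computer, a presentation with 25 relations for generic parameters. The algebra also has a cluster realisation [ACD+24] and a categorification [AMS26]. To our knowledge, no description by local skein relations has been published for general $t$. In genus one, a skein description of the DAHA of a different kind is due to Morton and Samuelson [MS21].

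Several of our ingredients are known. Relation (1) is the Dubrovnik relation of Kauffman [Kau90], and (2) is the puncture relation of Roger and Yang [RY14]. The link between arcs ending on a branch locus and the double cover appears in Ng's cord ring [Ng05]. A general framework for skein theory with line defects is developed in [CJR26]. Our nonvanishing argument uses spin representations, following ideas of Wenzl [Wen20] and McNamara–Savage [McS25]. The combination $X-s^2X^l-s^{-2}X^r$ is the rigid vertex of Kauffman and Vogel [KV92]. As an identity of operators, the relation in Theorem 3 is one of Arthamonov's $J$-relations. Our proofs use neither of the presentations above, nor Lê's theorem.

### 1.4 Future directions

Relations (1)–(4) make sense for any number of cone points.

**Question 1.** For generic $q,t$ and $g\ge3$, does the skein algebra over $\mathbb Q(s,t)$ of the sphere with $2g+2$ cone points act faithfully on the skein module of the ball with $g+1$ trivial singular arcs?

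The paper is organised as follows. Section 2 sets up the skein theory and recalls the difference operators. Sections 3, 4 and 5 prove Theorems 1, 3 and 2 respectively. The appendix contains the diagram calculations needed in Section 4.

## 2. Background

### 2.1 Skein Modules with a Singular Locus

Let $M$ be an oriented 3-manifold and $L\subset M$ a properly embedded oriented 1-manifold. A *framed link* in $(M,L)$ is a compact 1-manifold which meets $L$ exactly in its endpoints and is not tangent to $L$ there. It carries a nowhere tangent vector field, equal at each endpoint to the positive tangent of $L$. We picture it as a ribbon by thickening along this field. During an isotopy an end may slide along $L$ and swing around $L$, but it may not pass another end.

If $\Sigma$ is a surface with a finite set $C$ of cone points, we take $M=\Sigma\times[0,1]$ and $L=C\times[0,1]$, oriented upwards. A *diagram* on $\Sigma$ carries the upward framing and a height order on the ends at each cone point. If $E$ is a pair of ends at consecutive heights, then $E^l$ and $E^r$ are obtained by travelling in along the upper strand, passing to the left or right of the cone point, and leaving along the lower strand.

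**Definition 2.1.** The module $\mathrm{Sk}(M,L;k)$ is the $k$-span of isotopy classes of framed links modulo (1)–(4). The relations are imposed in every oriented cylinder $D^2\times[0,1]\subset M$ which misses $L$ or meets it in its axis.

For a surface this is an algebra, with $xy$ given by placing $x$ above $y$. The mapping class group of $(\Sigma,C)$ acts by automorphisms. The definition commutes with change of coefficients.

### 2.2 Half Twists

Over $R$ put $\theta=-sr$, so that $\theta^2=s^2t$. We can now allow framings by line fields tangent to $L$ at the ends. If such a framing on a component does not come from a vector field as above, we insert a right-handed half twist and multiply by $\theta^{-1}$. By (3), a right-handed half twist then multiplies every link by $\theta$.

Relations (1) and (2) remain valid, because the necessary half twists can be inserted outside the cylinder, in the same places in every term. Also, (2) is unchanged when the cylinder is turned upside down. Thus $\mathrm{Sk}(M,L;R)$ has a presentation which does not involve the orientation of $L$.

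We need a flat form of (2). Let the two ribbons of $E$ lie in one half-plane bounded by $L$, and let $U$ be the flat U-turn joining them in this half-plane. Let $U'$ be obtained from $U$ by giving the slab between the two ribbons a right-handed full twist about $L$.

Swing the lower ribbon slightly anticlockwise. Then $E^r$ is a U-turn along half a turn of a right-handed helix, so $E^r=\theta U$. Untwisting the slab turns $E^l$ into the mirror image of this U-turn, so $E^l=\theta^{-1}U'$. Hence (2) is equivalent to
$$U'=-tU-rE.\tag{5}$$
Close up each term by a flat ribbon. Then $U$ becomes an unknot, and $U'$ becomes a meridian with one right-handed full twist. Given the other relations, the value of the meridian in (4) is therefore equivalent to
$$\text{small flat arc with both ends on }L=-(r+r^{-1}).\tag{6}$$

Suppose that $r=s^2$ and that $\widetilde M\to M$ is a double cover branched along $L$. Taking preimages defines a *lifting map* $\mathrm{Sk}(M,L;R)\to\mathrm{KB}(\widetilde M;R)$. Indeed, (2) lifts to the Kauffman bracket relation, and (1) follows by resolving both lifts of the crossing. The scalars in (3) and (4) become $s^6$, $(s^2+s^{-2})^2$ and $-s^2-s^{-2}$, as required. A half twist on an arc lifts to a full twist, in agreement with $\theta=-s^3$.

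### 2.3 Generation of Skein Algebras

An *arc* on $\Sigma$ is an embedded path between two distinct cone points which avoids the others. Two arcs are *adjacent* if their intersection is one common endpoint. Let $D_b$ be the anticlockwise half Dehn twist along an arc $b$. For adjacent arcs $a,b$ we have $D_ab=D_b^{-1}a$.

If a diagram $x$ meets $b$ only in a single end of $x$, then (2) gives
$$bx=sD_bx+s^{-1}D_b^{-1}x,\qquad xb=s^{-1}D_bx+sD_b^{-1}x,\tag{7}$$
and hence
$$D_b^{\pm1}x=\pm\frac{s^{\pm1}bx-s^{\mp1}xb}{s^2-s^{-2}}.\tag{8}$$

Place the cone points $1,\dots,6$ of $\mathbb S$ at equal distances along the equator, going east, and view $\mathbb S$ from outside. For $i<j$, let $x_{ij}$ and $y_{ij}$ be the arcs from $i$ to $j$ through the northern and southern hemispheres. The sides of the hexagon are
$$b_1=x_{12},\quad a_{12}=x_{23},\quad b_2=x_{34},\quad a_{23}=x_{45},\quad b_3=x_{56},\quad a_{13}=x_{16}.$$
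Thus $a_{ij}=a_{ji}$ joins $b_i$ to $b_j$. The rotations preserving $b_1\cup b_2\cup b_3$ realise all permutations of these three indices. This is what we mean by *symmetry* below.

Put $a_{ij}^{m,n}=D_{b_i}^mD_{b_j}^na_{ij}$, and abbreviate $a^{m,n}=a_{12}^{m,n}$. Then
$$a^{1,0}=x_{13},\quad a^{-1,0}=y_{13},\quad a^{0,1}=y_{24},\quad a^{0,-1}=x_{24},\quad a^{1,-1}=x_{14},\quad a^{-1,1}=y_{14}.\tag{9}$$

Let $\ell_{ij}$ be the loop around the equatorial segment from $i$ to $j$, with $\ell_{ii}=\lambda_1$ and $\ell_{i+1,i}=\lambda_0$. Applying (2) at both ends gives
$$y_{ij}x_{ij}=\ell_{ij}+s^2\ell_{i,j-1}+s^{-2}\ell_{i+1,j}+\ell_{i+1,j-1}.\tag{10}$$
In particular, the loop around an arc differs from the square of that arc by a scalar. Since we are on a sphere, $\ell_{14}=\ell_{56}$.

**Lemma 2.2.** *The arcs $x_{i,i+1}$ generate $\mathcal S_k$.*

*Proof.* Push a given link off the south pole, and join each cone point to the south pole by a ray. An intersection of the link with the wall above a ray can be dragged along the wall until it is next to $L$. There it appears as one of $E^l,E^r$, and the other two terms of (2) miss the wall. So diagrams in the northern hemisphere span.

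Exchanging the heights of two consecutive ends gives $\overline E=s^{-1}E^l+sE^r$. For a northern diagram, one of $E^l,E^r$ is northern. Eliminating the other writes $E$ as $s^{\pm2}\overline E$ plus a multiple of a northern diagram with fewer ends.

Now induct on the number of ends, and then on the number of crossings. Up to units and simpler diagrams, we may reorder ends and, by (1), switch crossings. We may therefore assume that the components are stacked one above another and that each is descending. A closed component, or a component with both ends at one cone point, is then a scalar by (2)–(4). Every other component is a multiple of some $x_{ij}$. Finally, $x_{i,j+1}=D_{x_{j,j+1}}^{-1}x_{ij}$, so (8) finishes the proof. ∎

### 2.4 A Family of Bimodules

Let $T_1=R[Y^{\pm1}]$ be the $R[b]$-bimodule in which $b$ acts by $sY+s^{-1}Y^{-1}$ on the left and by $s^{-1}Y+sY^{-1}$ on the right. Equation (7) says that $Y^m\mapsto D_b^mx$ is a bimodule map.

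Let $T_n$ be the $n$th tensor power of $T_1$ over $R[b]$, with $T_0=R[b]$. Write $*$ for the concatenation $T_m\times T_n\to T_{m+n}$. For $n\ge1$, $T_n$ is the quotient of the ring $R[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ by the relations
$$(Y_l-s^2Y_{l+1})(1-Y_lY_{l+1})=0\qquad(1\le l<n).$$
Let $I_n\subset T_n$ be the ideal generated by the elements $Y_l-s^2Y_{l+1}$, so that $I_0=I_1=0$. In $T_2$ put
$$\kappa=Y_1-s^2Y_2,\qquad \xi=Y_1Y_2^{-1}-s^2,\qquad \xi'=1-s^2Y_1^{-1}Y_2.$$
These definitions and the next lemma also make sense over $k$.

**Lemma 2.3.**

1. *Any two consecutive powers of $Y_1$ generate $T_n/I_n$ as a left module for $n\geq1$, and generate $T_2$ as a bimodule.*
2. *Multiplication by $Y_1Y_2$ fixes $I_2$ pointwise, and $b$ commutes with the elements of $I_2$.*
3. *$I_2=R[b]\kappa+R[b]\xi=R[b]\kappa+R[b]\xi'$.*

*Proof.* The element $sY$ satisfies $(sY)^2-b(sY)+1=0$ for the left action. So two consecutive powers of $Y$ generate $T_1$ as a left module. By the calculation in (8), $1$ generates $T_1$ as a bimodule. This gives the first claim. The second is immediate from $(1-Y_1Y_2)\kappa=0$. The third follows because $I_2=R[Y_1^{\pm1}]\kappa$, $\xi=Y_1\kappa$ and $\xi'=Y_1^{-1}\kappa$. ∎

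### 2.5 The Arthamonov–Shakirov Operators

Embed $\Gamma=R[b_1,b_2,b_3]$ in $R[Z_1^{\pm1},Z_2^{\pm1},Z_3^{\pm1}]$ by $b_i=Z_i+Z_i^{-1}$, and let $K$ be the total ring of fractions of the latter ring. Let $\mathcal D=\bigoplus_{\mathbf m\in\mathbb Z^3}K\delta^{\mathbf m}$ be the skew group ring in which $\delta_i$ multiplies $Z_i$ by $s^2$ and fixes the other variables. For $\{i,j,l\}=\{1,2,3\}$ put
$$\hat a_{ij}=-\sum_{\epsilon,\eta=\pm1}\frac{rZ_i^\epsilon Z_j^\eta+r^{-1}Z_i^{-\epsilon}Z_j^{-\eta}+b_l}{(Z_i^\epsilon-Z_i^{-\epsilon})(Z_j^\eta-Z_j^{-\eta})}\,\delta_i^\epsilon\delta_j^\eta.\tag{11}$$

**Definition 2.4.** The *genus two DAHA* $\mathcal A_R$ is the $R$-subalgebra of $\mathcal D$ generated by the $b_i$ and the $\hat a_{ij}$.

The variables which [AS19] indexes by $13,12,23$ are $-Z_1,-Z_2,-Z_3$. With this substitution, $b_1,\hat a_{12},b_2,\hat a_{23},b_3,\hat a_{13}$ are the negatives of their operators for the curves $B_{13},A_1,B_{12},A_2,B_{23},A_3$. The same sign occurs in [CS21].

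A triple of non-negative integers is *admissible* if it has even sum and satisfies the triangle inequalities.

**Theorem 2.5** ([AS19, §§2–3]). *Over $\mathbb Q(s,r)$, the space $\Gamma$ has a basis $\Psi_{\mathbf j}$ indexed by admissible triples, with $\Psi_{0,0,0}=1$. The operators $\hat a_{12},\hat a_{23},\hat a_{13}$ act on $\Psi_{\mathbf j}$ by $-(s^{2j_\nu}r+s^{-2j_\nu}r^{-1})$ for $\nu=1,2,3$ respectively. If an admissible triple $\mathbf j'$ is obtained from $\mathbf j$ by lowering two entries by one, then $\Psi_{\mathbf j'}$ has a nonzero coefficient in one of the $b_i\Psi_{\mathbf j}$.*

The $\Psi_{\mathbf j}$ are the *genus two Macdonald polynomials*.

**Lemma 2.6.** *Over $\mathbb Q(s,r)$, the $\mathcal A_R$-module $\Gamma$ is irreducible. If $R$ is a domain and $s$ is not a root of unity, then an element of $\mathcal D$ which kills $\Gamma$ is zero.*

*Proof.* For the first claim we argue as in [CS21]. The joint eigenvalues are distinct, so a nonzero submodule is spanned by some of the $\Psi_{\mathbf j}$. Lowering two entries at a time, we find that it contains $1$. The second claim is the linear independence of the distinct ring homomorphisms $\delta^{\mathbf m}:\Gamma\to K$. ∎

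We write $R_0=\mathbb Z[s^{\pm1},r^{\pm1},(q-1)^{-1}]$ for the universal choice of $R$.

## 3. Arc Actions

Let $\mathbb B$ be the ball bounded by $\mathbb S$. Its singular locus $L$ consists of the three arcs obtained by pushing $a_{12},a_{23},a_{13}$ into the equatorial disc. The branched double cover is $\mathcal H_2$. By Section 2.2, gluing on a collar makes $\mathrm{Sk}(\mathbb B,L;R)$ an $\mathcal S_R$-module. Let $\varnothing$ be the empty link.

**Proposition 3.1.** *The operators $\hat a_{ij}$ preserve $\Gamma$, and $a_{ij}f\varnothing=(\hat a_{ij}f)\varnothing$ for all $f\in\Gamma$.*

*Proof.* By symmetry it suffices to treat $a=a_{12}$. Define $\hat a^{m,n}$ by multiplying the summands of (11) on the left by $(sZ_1^\epsilon)^{-m}(sZ_2^\eta)^{-n}$. These operators commute with $b_3$, and they obey the same rules (7) for multiplication by $b_1,b_2$ as the arcs $a^{m,n}$. By Lemma 2.3 there are $f_{mn}\in\Gamma$ such that
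$$af=\sum f_{mn}a^{m,n},\qquad \hat a\circ f=\sum f_{mn}\hat a^{m,n},\qquad m\in\{0,1\},\ n\in\{0,-1\}.$$
So it suffices to compare $a^{m,n}\varnothing$ with $\hat a^{m,n}1$ for these four pairs.

Put $\chi_m=(Z_1^m-Z_1^{-m})/(Z_1-Z_1^{-1})$, and define $\chi'_n$ in the same way using $Z_2$. Summing over $\epsilon,\eta$ gives
$$\hat a^{m,n}1=-s^{-m-n}\left(r\chi_{1-m}\chi'_{1-n}+r^{-1}\chi_{1+m}\chi'_{1+n}+b_3\chi_m\chi'_n\right).\tag{12}$$
In particular,
$$\hat a^{0,0}1=-(r+r^{-1}),\qquad \hat a^{1,0}1=\theta^{-1}b_1,\qquad \hat a^{0,-1}1=\theta b_2,\qquad \hat a^{1,-1}1=b_3.\tag{13}$$

On the skein side, $a\varnothing$ is given by (6). The map $D_{a_{ij}}$ extends to $(\mathbb B,L)$. The extension rotates the singular arc below $a_{ij}$ through half a turn about the radius through its midpoint, and is the identity near the centre. The flat ribbon $b_i\varnothing$ can be made to reach this midpoint along the radius, and the extension then inserts a right-handed half twist in it. Now
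$$a^{1,0}=D_a^{-1}b_1,\qquad a^{0,-1}=D_ab_2,\qquad a^{1,-1}=x_{14}=D_{a_{23}}D_{a_{13}}^{-1}b_3.$$
The last equality is the rotation of $x_{14}=a^{1,-1}$ by three steps along the equator. These three arcs therefore send $\varnothing$ to $\theta^{-1}b_1\varnothing$, $\theta b_2\varnothing$ and $\theta\theta^{-1}b_3\varnothing$, in agreement with (13). ∎

We must also show that the relations do not collapse the module.

**Lemma 3.2.** *No nonzero element of $R_0$ kills $\varnothing\in\mathrm{Sk}(\mathbb B,L;R_0)$.*

*Proof.* Let $s\in\mathbb C$ be transcendental, let $N\ge5$ be odd, and put $r=s^{-N}$ and $\zeta=-s^{-2}$. We construct a linear map on the skein module over $\mathbb C$ which is nonzero on $\varnothing$. This suffices, because a nonzero element of $R_0$ cannot vanish at $(s,s^{-N})$ for every such $N$.

We use the Reshetikhin–Turaev invariant of ribbon graphs [RT90] for $U_\zeta(\mathfrak{so}_N)$, with the necessary roots of $\zeta$ fixed. We need the following standard facts (see also [McS25]).

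- The category of finite-dimensional type 1 modules is semisimple. The twist on the simple module of highest weight $\mu$ is $\zeta^{(\mu,\mu+2\rho)}$, where the standard weights $\varepsilon_i$ are orthonormal.
- Strands coloured by the vector module $V$ need no orientation. They satisfy the Dubrovnik relation with coefficient $\zeta-\zeta^{-1}$, and have twist $\zeta^{N-1}$ and loop value $1+(\zeta^{N-1}-\zeta^{1-N})/(\zeta-\zeta^{-1})$.
- For the spin module $S$ we have $V\otimes S=S\oplus S'$, where $S'$ has highest weight $(\frac32,\frac12,\dots,\frac12)$.

For our parameters, the three scalars in the second item are $s^2-s^{-2}$, $s^2t$ and $\lambda_0$. By the first item, the twist of $S'$ is $\zeta^N=-t$ times that of $S$.

Identify $(\mathbb B,L)$ with a cylinder containing three vertical lines. Thicken these lines to bands coloured by $S$, and colour a given link by $V$. Swing each end into the plane of its band, on a fixed side, and attach it by a coupon labelled with a fixed nonzero map $\varphi:V\otimes S\to S$. Insert half twists in the link so that the orientation of the bands extends over the whole surface, multiplying by $\theta^{-1}$ for each right-handed one. Then evaluate in $\mathrm{End}(S^{\otimes3})$.

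The choice of half twists does not matter, since the twist of $V$ is $\theta^2$. Swinging an end once more around $L$ inserts opposite full twists in the band above and below the coupon, and these cancel. So we obtain an isotopy invariant which satisfies (1), the half twist rule and the unknot relation.

Read as endomorphisms of $V\otimes S$, the tangle $U$ is the identity, while $U'$ is $1$ on $S$ and $-t$ on $S'$. The tangle $E$ is nonzero and factors through $S$, so it is a nonzero multiple of the projection onto $S$. Composing two copies of $E$ shows that this multiple is the value of the small flat arc. Rescale $\varphi$ so that it equals $-(r+r^{-1})$. Then (6) holds, and (5) holds on both summands. Hence the invariant descends to the skein module, and it sends $\varnothing$ to the identity. ∎

**Theorem 3.3.** *For every $R$, the map $f\mapsto f\varnothing$ is an isomorphism $\Gamma\to\mathrm{Sk}(\mathbb B,L;R)$. There is a surjective homomorphism $\Phi:\mathcal S_R\to\mathcal A_R$ with $b_i\mapsto b_i$ and $a_{ij}\mapsto\hat a_{ij}$, and this isomorphism intertwines the two actions.*

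*Proof.* Join the centre of $\mathbb B$ to the midpoints of the singular arcs by radii. Any link can be pushed off this tripod, whose complement is a collar of $\mathbb S$. So $\varnothing$ generates the module, and our map is onto by Lemma 2.2 and Proposition 3.1.

Over $\mathbb Q(s,r)$ its kernel is a submodule of $\Gamma$. It is proper by Lemma 3.2, and hence zero by Lemma 2.6. The map is therefore an isomorphism over $R_0$, and so over every $R$.

Over $R_0$, any relation among the six sides now holds for the corresponding operators on $\Gamma$, and hence in $\mathcal D$ by Lemma 2.6. This defines $\Phi$. The only denominators which occur are products of elements $q^nZ_i^2-1$. These are non-zero-divisors over every $R$, so $\Phi$ specialises to every $R$. ∎

We finish by identifying the polynomials $\Psi_{\mathbf j}$. Modulo our relations, the $n$-strand tangles in a box disjoint from $L$ form the Birman–Murakami–Wenzl algebra, generated by crossings $g_i$ and turnbacks $e_i$ [MW10]. Over $\mathbb Q(s,r)$ it has a nonzero central idempotent $f_n$ with $g_if_n=s^2f_n$ and $e_if_n=0$. By [HS99, Proposition 1], its denominators are products of factors $1-q^l$ and $1-q^lt$ with $l\ge1$. In particular, it is regular at $r=s^2$.

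For admissible $\mathbf j$, exactly one of the flat links $b_1^{d_1}b_2^{d_2}b_3^{d_3}\varnothing$ has $j_1,j_2,j_3$ ends on the arcs below $a_{12},a_{23},a_{13}$. Insert $f_{j_\nu}$ in the bundle of strands arriving at the $\nu$th arc. We call the result the *theta graph* $n_t(\mathbf j)$.

**Proposition 3.4.** *Over $\mathbb Q(s,r)$, the skein $n_t(\mathbf j)$ is a nonzero multiple of $\Psi_{\mathbf j}$.*

*Proof.* The loop around a side $a_{ij}$ can be moved to encircle the corresponding bundle, so it acts on $n_t(\mathbf j)$ by a scalar. By (10), so does $a_{ij}^2$. Theorem 2.5 then shows that $n_t(\mathbf j)$ is a multiple of a single $\Psi_{\mathbf j'}$.

Now put $r=s^2$ and lift. The lift of $f_n$ lies in the tensor square of the Temperley–Lieb algebra, where a crossing has eigenvalues $s$ and $-s^{-3}$. Each $g_i\otimes g_i$ acts on the lift by $s^2$, so the lift is a multiple of the tensor square of the Jones–Wenzl idempotent. The character which kills all turnbacks shows that the multiple is $1$.

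Thus $n_t(\mathbf j)$ lifts to the usual theta graph $n(\mathbf j)\in\mathrm{KB}(\mathcal H_2)$. This is a basis element on which $A_\nu$ acts by $-s^{2j_\nu+2}-s^{-2j_\nu-2}$ [CS21, §§2–3]. Hence $n_t(\mathbf j)\ne0$ and $\mathbf j'=\mathbf j$. ∎

## 4. The Kernel of the Comparison Map

### 4.1 The square relation

A *square* is an embedded disc in $\mathbb S$ which has four cone points on its boundary and contains no others. Let $X$ be the diagram formed by its diagonals, and put
$$p=X-s^2X^l-s^{-2}X^r\in\mathcal S_k.$$
By (1), it does not matter which diagonal is on top. Up to isotopy, there is a unique arc $\gamma$ disjoint from the square.

**Lemma 4.1.** *The element $p$ commutes with the sides of the square and depends only on $\gamma$. We denote it by $p(\gamma)$.*

*Proof.* Let $b$ be a side. After applying a mapping class, we may assume that the square is the southern one with corners $1,2,3,4$ and that $b=y_{23}$. Then
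$$p=y_{13}y_{24}-s^2y_{12}y_{34}-s^{-2}y_{14}y_{23}.\tag{14}$$
The bimodule map $Y_1^mY_2^n\mapsto(D_b^my_{12})(D_b^ny_{34})$ sends $\xi$ to the sum of the first two terms. By Lemma 2.3, this sum commutes with $b$ and is fixed by $D_b$. The same is clear for the third term.

The squares disjoint from $\gamma$ form one orbit under the braid group of the complement of $\gamma$. This group is generated by the half twists along the sides of any one square, so all these squares give the same element. ∎

**Lemma 4.2.** *Let $u$ be a central element of the skein algebra. The two-sided ideal generated by $p(\gamma)-u\gamma$ is independent of the arc $\gamma$. So is the ideal generated by $\gamma$.*

*Proof.* Let $\gamma'$ be adjacent to $\gamma$. Then $b=D_\gamma\gamma'$ is adjacent to $\gamma$, and $D_b\gamma=\gamma'$. Choose a square disjoint from $\gamma$ which meets $b$ only at a corner. Then (8) applies to both $\gamma$ and $p(\gamma)$. It shows that each ideal for $\gamma'$ is contained in the corresponding ideal for $\gamma$.

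The mapping class group is transitive on arcs. It is generated by half twists along the sides of the hexagon, each of which fixes $b_3$ or moves it to an adjacent arc. So any two arcs are joined by a chain of adjacent arcs. ∎

**Lemma 4.3.** *For every arc $\gamma$, we have $\Phi(p(\gamma))=c\,\Phi(\gamma)$.*

*Proof.* It suffices to treat $R=R_0$ and $\gamma=b_3$. The square with sides $b_1,y_{24},b_2,x_{13}$ gives
$$p(b_3)=a^{1,1}a^{0,0}-s^2a^{1,0}a^{0,1}-s^{-2}b_1b_2.\tag{15}$$
This commutes with all the $b_i$, so it acts on $\Gamma$ as multiplication by its value on $1$. By (12), we have $\hat a^{0,1}1=\theta^{-1}b_2$ and
$$u:=\hat a^{1,1}1=-s^{-2}(r^{-1}b_1b_2+b_3).$$
By (7) and (13), $\hat a^{1,0}(b_2)=s^{-1}u+sb_3$. The value of (15) on $1$ is therefore
$$-(r+r^{-1})u+sr^{-1}(s^{-1}u+sb_3)-s^{-2}b_1b_2=c\,b_3.$$
Lemma 2.6 completes the proof. ∎

Let $\overline{\mathcal S}$ be the quotient of $\mathcal S_R$ by the relation $p(\gamma)=c\gamma$. By Lemma 4.2, the mapping class group acts on $\overline{\mathcal S}$.

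### 4.2 A spanning set

Let $F_d\subset\overline{\mathcal S}$ be the span of the products of sides of the hexagon containing at most $d$ factors $a_{ij}$. Let $G=\bigoplus G_d$ be the associated graded ring. By (8), the $a_{ij}^{m,n}$ lie in $F_1$, and the $D_{b_i}^{\pm1}$ preserve the filtration.

There is a map of $\Gamma$-bimodules
$$\mu_{12}:T_1\otimes T_1\otimes T_0\to G_1,\qquad Y^m\otimes Y^n\otimes1\mapsto a_{12}^{m,n},$$
where $b_i$ acts on the $i$th factor. Define $\mu_{13}$ and $\mu_{23}$ in the same way, and let $M_{ij}$ be the image of $\mu_{ij}$.

Let $\omega$ be a word of length $d$ in the three letters $12,13,23$, and let $n_i$ be the number of its letters containing $i$. Multiplying the maps above gives a bimodule map
$$\mu_\omega:T_{n_1}\otimes T_{n_2}\otimes T_{n_3}\to G_d.$$
The images of these maps span $G_d$.

**Lemma 4.4.** *The following hold, together with the statements obtained by permuting the indices.*

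1. *$\mu_{12,23}=\mu_{23,12}$, and this map kills $T_1\otimes I_2\otimes T_1$.*
2. *$\mu_{12,12}$ kills $T_2\otimes\kappa\otimes T_0$ and $I_2\otimes I_2\otimes T_0$.*
3. *$\mu_{12,12}(y\otimes\xi\otimes1)=\mu_{13,13}(y\otimes1\otimes\xi)$ for all $y\in T_2$.*

*Proof.* See Appendix A. ∎

Let $\Lambda\subset\mathbb Z^3$ be the lattice of triples with even sum, and put
$$\|\mathbf m\|=\max\left(|m_1|,|m_2|,|m_3|,\tfrac12(|m_1|+|m_2|+|m_3|)\right).$$

**Proposition 4.5.** *The left $\Gamma$-module $G_d$ has a generating set indexed by $\{\mathbf m\in\Lambda:\|\mathbf m\|=d\}$.*

*Proof.* For a non-negative triple $\mathbf m$, let $o(\mathbf m)$ be the size of its orbit under sign changes. By Lemma 2.3, the left $\Gamma$-module $\bigotimes_iT_{m_i}/I_{m_i}$ is generated by $o(\mathbf m)$ elements.

By Lemma 4.4(1), $\mu_\omega$ is unchanged when the letters of $\omega$ are permuted. So it depends only on the admissible triple $\mathbf n=(n_1,n_2,n_3)$, and we write simply $\mu$. In particular, the subspaces $M_{ij}$ commute with one another. We also obtain:

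$(*)$ If both letters containing $i$ occur, then $\mu$ kills $I_{n_i}$ in the $i$th factor.

Indeed, for any $l$ we can reorder the word so that the $l$th and $(l+1)$st letters containing $i$ are different and are neighbours. Then we apply Lemma 4.4(1) to this pair.

By Lemma 2.3(3) and Lemma 4.4(2),(3), we may define
$$N_1:=\mu(T_2\otimes I_2\otimes T_0)=\Gamma\mu(T_2\otimes\xi\otimes1)=\mu(T_2\otimes T_0\otimes I_2).$$
Define $N_2,N_3$ by symmetry. The last description of $N_1$ gives
$$N_1M_{12}=\mu(T_3\otimes T_1\otimes I_2)=M_{12}N_1,$$
and the first gives $N_1M_{13}=M_{13}N_1$. Both $N_1M_{23}$ and $M_{23}N_1$ lie in $\mu(T_2\otimes I_3\otimes T_1)$, which is zero by $(*)$. Thus $N_1G$ is a two-sided ideal, and for $h\ge1$,
$$N_1^hG=\sum_{u,v\ge0}N_1^hM_{12}^uM_{13}^v.$$

First work modulo $N_1G+N_2G+N_3G$. Then $\mu$ kills every $I_{n_i}$. Indeed, either $(*)$ applies, or only one letter $ij$ containing $i$ occurs, in which case the image lies in $N_jG$. So each admissible triple $\mathbf n$ contributes $o(\mathbf n)$ generators, in degree $\|\mathbf n\|$.

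Next let $h\ge1$ and $d=2h+u+v$. Since $b$ commutes with $\xi$,
$$N_1^hM_{12}^uM_{13}^v=\Gamma\mu\left(T_d\otimes(\xi^{*h}*T_u)\otimes T_v\right).$$
Replacing $T_u$ by $I_u$, or $T_v$ by $I_v$, gives a subspace of $N_1^{h+1}G$. Replacing $T_d$ by $I_d$ gives zero, for the following reasons.

- If $v>0$, this is $(*)$.
- If $v=0$ and $d>2$, Lemma 4.4(3) moves the first $\xi$ into the third factor, and then $(*)$ applies.
- If $d=2$, this is Lemma 4.4(2).

So, modulo $N_1^{h+1}G$, this module is generated by $o(d,u,v)$ elements of degree $d=\|(d,u,v)\|$. In each degree, $N_1^hG$ vanishes for large $h$. The same argument applies to $N_2$ and $N_3$.

Every non-negative triple in $\Lambda$ is either admissible or has exactly one entry exceeding the sum of the other two. So we have counted each orbit in $\Lambda$ exactly once. ∎

### 4.3 Linear independence

**Theorem 4.6.** *For every $R$, the map $\Phi:\overline{\mathcal S}\to\mathcal A_R$ is an isomorphism, and these algebras are free left $\Gamma$-modules.*

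*Proof.* The coefficients in (11) are units of $K$. So is the determinant $\pm s^{-1}(Z_i-Z_i^{-1})$ of the matrix $\big((sZ_i^\epsilon)^{-m}\big)$, where $m=0,1$ and $\epsilon=\pm1$. Hence $K\Phi(F_1)$ is the $K$-span of $1$ and the twelve shifts $\delta_i^{\pm1}\delta_j^{\pm1}$.

This span is also a right $K$-module. Taking products, we find that $K\Phi(F_d)$ has a basis consisting of the $\delta^{\mathbf m}$ for which $\mathbf m$ is a sum of at most $d$ vectors $\pm\mathbf e_i\pm\mathbf e_j$ with $i\ne j$. These are exactly the $\mathbf m\in\Lambda$ with $\|\mathbf m\|\le d$.

By Proposition 4.5, $F_d$ has a generating set over $\Gamma$ whose size is the rank of this free $K$-module. The images of these generators span the free module, so they form a basis of it. Since $\Gamma\subset K$, the generators form a $\Gamma$-basis of $F_d$, and $\Phi$ is injective on $F_d$. The generating sets can be chosen to increase with $d$, so $\overline{\mathcal S}$ is free. ∎

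The definition of $\overline{\mathcal S}$ commutes with change of coefficients, so this proves Theorem 3.

**Corollary 4.7.** *If $r=s^2$, lifting induces an isomorphism $\mathcal A_R\cong\mathrm{KB}(\Sigma_2;R)$.*

*Proof.* It suffices to treat $R=\mathbb Z[s^{\pm1},(q-1)^{-1}]$. Here $c=2$.

The diagonals of a square lift to two curves which cross twice. The two symmetric smoothings give the lift of $s^2X^l+s^{-2}X^r$. The other two give the boundary curves of a regular neighbourhood, and both of these are isotopic to the lift of $\gamma$. So lifting factors through $\overline{\mathcal S}$.

Every mapping class of $\Sigma_2$ is the lift of one of $\mathbb S$ [BH71]. Hence every essential simple closed curve is isotopic to the lift of an arc, or of a loop around three cone points. So lifting is surjective.

Finally, $\mathrm{KB}(\mathcal H_2)$ is the polynomial ring on the lifts of the $b_i$ [BP00], so lifting identifies it with $\Gamma$. An element of $\overline{\mathcal S}$ which lifts to zero therefore kills $\Gamma$. It is zero by Lemma 2.6 and Theorem 4.6. ∎

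## 5. The Skein Algebra and the Genus Two DAHA

In this section $R=k[r]/(r^2-t)$, so that $\mathcal S_R=\mathcal S_k\oplus r\mathcal S_k$. Note that
$$c=\frac{t+q}{s^2t}\,r,\qquad c^2=\frac{(t+q)^2}{qt}\in k.$$
We shall construct a central element $z\in\mathcal S_k$ with $p(\gamma)=z\gamma$ and $z^2=c^2$.

**Lemma 5.1.** *In $\mathcal S_k$ we have*
$$y_{13}\,p(y_{24})-s^2y_{12}\,p(y_{34})-s^{-2}y_{14}\,p(y_{23})=c^2b_3.$$

*Proof.* For $j=2,3,4$, let $V_j$ be the element $p$ of the northern square with corners $1,j,5,6$. Thus $V_2=p(y_{34})$, $V_3=p(y_{24})$ and $V_4=p(y_{23})$. Relation (2) at the point $j$ gives
$$y_{1j}V_j=sW_{j-1}+s^{-1}W_j.$$
Here $W_i$ is the same combination of three diagrams, except that the strand to the second corner crosses the equator between $i$ and $i+1$. It then runs through the south to the point $1$, where it is the upper end.

The left hand side therefore telescopes to $-s^3W_1-s^{-3}W_4$. Both $W_1$ and $W_4$ avoid the equatorial segment from $2$ to $4$, and so does $b_3$. Hence both sides of our identity come from the skein algebra of a disc $\Delta$ with three cone points. They have the same image under $\Phi$, by Lemma 4.3 and (14).

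It remains to see that $\Phi$ is injective on the skein algebra of $\Delta$. The mapping class group preserves $\ker\Phi$ by Theorem 4.6, and is transitive on such discs. So move $1,3,5$ slightly north and $2,4,6$ slightly south, and let $\Delta$ be the northern hemisphere. The singular arcs now run monotonically from north to south, so $(\mathbb B,L)$ is a product $\Delta\times[0,1]$ with three vertical lines. Thus $x\mapsto x\varnothing$ is injective on the skein algebra of $\Delta$. By Theorem 3.3, this map factors through $\Phi$. ∎

**Lemma 5.2.** *Let $\mathfrak a\subset\mathcal S_k$ be the span of the non-empty products of $b_1,a_{12},b_2,b_3$. Then $(t+1)(t+q^2)\in\mathfrak a$.*

*Proof.* By (8), the arcs $x_{ij},y_{ij}$ lie in $\mathfrak a$ for $1\le i<j\le4$. Define
$$\lambda_{n+2}=-(s^2+s^{-2})\lambda_{n+1}-\lambda_n.$$
Induction using (10) gives $\ell_{ij}-\lambda_{j-i+1}\in\mathfrak a$ in this range. Likewise $\ell_{56}-\lambda_2\in\mathfrak a$. Since $\ell_{14}=\ell_{56}$, the space $\mathfrak a$ contains
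$$\lambda_2-\lambda_4=(s^6+s^{-6})\lambda_1+(s^4+s^{-4})\lambda_0=\frac{(t+1)(t+q^2)}{qt}.\qquad∎$$

**Lemma 5.3.** *Suppose that $(t+1)(t+q)(t+q^2)$ is invertible. If the arcs $\alpha,\beta$ are equal, adjacent or disjoint, then $p(\alpha)\beta=\alpha\,p(\beta)$.*

*Proof.* For $\alpha=\beta$ the two factors are disjoint, so they commute. For adjacent arcs, (7) gives
$$\alpha\,p(\beta)=s\,p(D_\alpha\beta)+s^{-1}p(D_\alpha^{-1}\beta),\qquad p(\alpha)\beta=s^{-1}p(D_\beta\alpha)+s\,p(D_\beta^{-1}\alpha).$$
These agree because $D_\alpha^{\pm1}\beta=D_\beta^{\mp1}\alpha$.

For disjoint arcs we may assume that $(\alpha,\beta)=(b_1,b_2)$. Put $\Omega=p(b_1)b_2-b_1p(b_2)$. For $u=a^{m,n}$, equation (7) gives
$$\Omega u=\sum_{\pm}s^{\mp1}\Big(p(b_1)\,D_u^{\pm1}b_2-b_1\,p(D_u^{\pm1}b_2)\Big).$$
Each arc $D_u^{\pm1}b_2=a^{m,n\mp1}$ is adjacent to $b_1$, so $\Omega u=0$.

By (8), $b_1$ and $b_2$ are linear combinations of products of two such arcs $u$. Hence $\Omega b_1=\Omega b_2=0$. Multiplying Lemma 5.1 on the left by $\Omega$ and using (9), we get $c^2\Omega b_3=0$. Since $c^2$ is invertible, $\Omega\mathfrak a=0$. By Lemma 5.2 we have $1\in\mathfrak a$, so $\Omega=0$. ∎

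**Theorem 5.4.** *If $(t+1)(t+q)(t+q^2)$ is invertible in $k$, then $\Phi:\mathcal S_k\to\mathcal A_R$ is an isomorphism. Otherwise it is not surjective.*

*Proof.* Suppose first that the product is invertible, and put $\gamma_i=x_{i,i+1}$. By Lemma 5.2 we can write
$$1=\sum_i\gamma_iu_i=\sum_iu_i'\gamma_i\qquad(u_i,u_i'\in\mathcal S_k).$$
Define $z=\sum p(\gamma_i)u_i$ and $z'=\sum u_i'p(\gamma_i)$. Lemma 5.3 gives $\gamma_jz=p(\gamma_j)=z'\gamma_j$ for all $j$. Hence $z=\sum u_j'\gamma_jz=z'$, and $z$ is central by Lemma 2.2.

By Lemma 4.2, $p(\gamma)=z\gamma$ for every arc. Lemma 5.1 and (14) now give $(z^2-c^2)b_3=0$. By Lemmas 4.2 and 5.2, $b_3$ generates the unit ideal. So $z^2=c^2$, and
$$r':=\frac{s^2t}{t+q}\,z$$
is a central square root of $t$ in $\mathcal S_k$.

By Theorem 4.6, the kernel of $\mathcal S_R\to\mathcal A_R$ is generated by $(z-c)b_3$. It is therefore generated by $z-c$, or equivalently by $r'-r$. Thus
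$$\mathcal A_R\cong\mathcal S_k[r]/(r^2-t,\ r-r')=\mathcal S_k.$$

Now suppose that the product is not invertible. By Theorem 3 we may pass to a residue field of $k$, and assume that $k$ is a field and $t\in\{-q,-1,-q^2\}$.

If $t=-q$, then $c=0$. So $\mathcal A_R=\mathcal S'\oplus r\mathcal S'$, where $\mathcal S'=\mathcal S_k/(p(\gamma))$ is the image of $\mathcal S_k$. As $\mathcal A_R\neq0$, this image is proper.

If $t=-1$, then $r+r^{-1}=0$. By (13) and the proof of Proposition 3.1, all six generators map $\Gamma$ into the ideal $(b_1,b_2,b_3)$. The action on the quotient is an $R$-algebra map $\mathcal A_R\to R$ which kills the generators. It sends $\Phi(\mathcal S_k)$ into $k$, so $r\notin\Phi(\mathcal S_k)$.

If $t=-q^2$, let $x\mapsto x^\dagger$ be the anti-automorphism of $\mathcal D$ which fixes $K$ and inverts the $\delta_i$. Put $J=\prod_i(Z_i-Z_i^{-1})$. By (11), the map $x\mapsto J^{-1}x^\dagger J$ carries the six generators for $r$ to the six generators for $q/r$. Since $(q/r)^2=-1$, there is again an $R$-algebra map $\mathcal A_R\to R$ killing the generators, and we conclude as before. ∎

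## Appendix A. Calculation of the Quadratic Relations

We prove Lemma 4.4. We compute in $\overline{\mathcal S}$ and write $\equiv$ for equality modulo $F_1$. The statements with permuted indices follow by symmetry.

**Part 1.** The twists of $a_{12}$ and $a_{23}$ along $b_2$ that we need are
$$D_{b_2}x_{23}=y_{24},\qquad D_{b_2}x_{45}=x_{35},\qquad D_{b_2}^{-1}x_{45}=y_{35}.$$
By (9) and symmetry, $x_{25}$ and $y_{25}$ have the form $a_{13}^{m,n}$, so they lie in $F_1$. Let $\sigma$ be the arc from $2$ to $5$ passing south of $3$ and north of $4$. Relation (2) gives
$$y_{24}x_{45}=s\sigma+s^{-1}y_{25},\qquad x_{23}x_{35}=sx_{25}+s^{-1}\sigma,\qquad x_{35}x_{23}=s^{-1}x_{25}+s\sigma.$$
Therefore
$$\mu_{12,23}(1\otimes\kappa\otimes1)=y_{24}x_{45}-s^2x_{23}x_{35}\equiv0.$$
The relation for the southern square with corners $2,3,4,5$ gives
$$\mu_{12,23}(1\otimes\xi\otimes1)=y_{24}y_{35}-s^2x_{23}x_{45}=s^{-2}y_{25}b_2+c\,a_{13}\equiv0.$$
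Apply $D_{b_1}^mD_{b_3}^n$ to these two identities and use Lemma 2.3(3). This shows that $\mu_{12,23}$ kills $T_1\otimes I_2\otimes T_1$. By symmetry, so does $\mu_{23,12}$.

The two maps agree on $1\otimes1\otimes1$, because $x_{23}$ and $x_{45}$ are disjoint. They agree on $1\otimes Y_1\otimes1$, because $y_{24}x_{45}\equiv s\sigma\equiv x_{35}x_{23}$. Applying $D_{b_1}^mD_{b_3}^n$ and using Lemma 2.3(1), we see that they are equal.

**Part 2.** Write $\mu=\mu_{12,12}$ and omit the third tensor factor. By (8) and (15),
$$\mu(1\otimes\kappa)=y_{24}x_{23}-s^2x_{23}y_{24}=(s^{-1}-s^3)b_2\equiv0,$$
$$\mu(Y_1\otimes\kappa)=a^{1,1}a^{0,0}-s^2a^{1,0}a^{0,1}=s^{-2}b_1b_2+c\,b_3\equiv0.$$
By Lemma 2.3(1), $\mu$ kills $T_2\otimes\kappa$. By symmetry it kills $\kappa\otimes T_2$.

The loops $\ell_{12}$, $\ell_{34}$ and $\ell_{14}=\ell_{56}$ lie in $F_0$. So (9) and (10) give
$$\mu(1\otimes\xi)=y_{24}x_{24}-s^2x_{23}^2\equiv\ell_{24},\tag{16}$$
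$$\mu(Y_1^{-1}Y_2\otimes\xi)=y_{14}x_{14}-s^2y_{13}x_{13}=\ell_{14}+s^{-2}\ell_{24}-s^4\ell_{12}-s^2\lambda_1\equiv s^{-2}\ell_{24}.$$
Hence $\mu(\xi'\otimes\xi)=0$. By Lemma 2.3(3), $\mu$ kills $I_2\otimes I_2$.

**Part 3.** Let $w_j$ be the arc which leaves $1$ through the south, crosses the equator between $j$ and $j+1$, and reaches $2$ through the north. Then $w_2=b_1$, and (2) gives $y_{1j}x_{2j}=sw_{j-1}+s^{-1}w_j$ for $j=3,4$. Thus
$$\mu(Y_1^{-1}\otimes\xi)=y_{14}x_{24}-s^2y_{13}x_{23}=s^{-1}w_4-s^3b_1\equiv s^{-1}w_4.\tag{17}$$
Rotate $\mathbb S$ through half a turn about the axis through the midpoints of $b_1$ and $a_{23}$. This exchanges $b_2$ with $b_3$, and preserves both $\ell_{24}$ and $w_4$. Applying it to (16) and (17) proves the required identity for $y=1$ and $y=Y_1^{-1}$. These generate $T_2$ as a bimodule, so the identity holds for all $y$. ∎

## References

[ACD+24] S. Arthamonov, L. Chekhov, P. Di Francesco, R. Kedem, G. Schrader, A. Shapiro, M. Shapiro, *Cluster structure on genus 2 spherical DAHA: seven-colored flower*, arXiv:2402.16074.

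[AMS26] S. Arthamonov, I. Makedonskyi, D. Sarafannikov, *Categorification of the genus two DAHA*, arXiv:2608.13278.

[Art23] S. Arthamonov, *Classical limit of genus two DAHA*, arXiv:2309.01011.

[AS19] S. Arthamonov, Sh. Shakirov, *Genus two generalization of $A_1$ spherical DAHA*, Selecta Math. 25 (2019); arXiv:1704.02947.

[BH71] J. Birman, H. Hilden, *On the mapping class groups of closed surfaces as covering spaces*, Ann. of Math. Studies 66 (1971).

[BP00] D. Bullock, J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000).

[CJR26] E. Y.-Y. Chen, D. Jordan, I. Romaidis, *Skein theory, line defects, and quantum symmetric pairs*, arXiv:2609.18902.

[CS21] J. Cooke, P. Samuelson, *On the genus two skein algebra*, J. London Math. Soc. 104 (2021); arXiv:2008.12695.

[HS99] I. Heckenberger, A. Schüler, *Symmetrizer and antisymmetrizer of the Birman–Wenzl–Murakami algebras*, Lett. Math. Phys. 50 (1999); arXiv:math/0002170.

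[Kau90] L. Kauffman, *An invariant of regular isotopy*, Trans. Amer. Math. Soc. 318 (1990).

[KV92] L. Kauffman, P. Vogel, *Link polynomials and a graphical calculus*, J. Knot Theory Ramifications 1 (1992).

[Le21] T. T. Q. Lê, *Faithfulness of geometric action of skein algebras*, preprint (2021).

[McS25] P. McNamara, A. Savage, *The quantum spin Brauer category*, arXiv:2504.16618.

[MS21] H. Morton, P. Samuelson, *DAHAs and skein theory*, Comm. Math. Phys. 385 (2021).

[MW10] H. Morton, A. Wassermann, *A basis for the Birman–Wenzl algebra*, arXiv:1012.3116.

[Ng05] L. Ng, *Knot and braid invariants from contact homology II*, Geom. Topol. 9 (2005).

[RT90] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).

[RY14] J. Roger, T. Yang, *The skein algebra of arcs and links and the decorated Teichmüller space*, J. Differential Geom. 96 (2014).

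[Sar26] D. Sarafannikov, *A presentation of the genus two DAHA by tori and spheres*, arXiv:2612.14878.

[Wen20] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
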